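\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{mainTheorem}{Main Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{remark}{Remark}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\p{{\mathbb P}}
\def\D{{\mathsf D}}
\def\m{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Dynamical Manin--Mumford for unequal degrees]{The Dynamical Manin--Mumford Property for Curves under Regular Polynomial Automorphisms of Unequal Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a regular polynomial automorphism $f$ of affine space in characteristic zero has finitely many periodic points on every algebraic curve whenever $\deg f\neq\deg f^{-1}$. The dimension is arbitrary, and every regular automorphism in odd dimension is covered. Over a number field, we also obtain the Bogomolov property.

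No assumption is made on the dynamics at infinity. An entropy argument shows that the branches of a curve of height zero approach their limit points at infinity at the maximal exponential rate. We then use auxiliary polynomials to relate $f$ to its inverse.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero and let $f$ be a polynomial automorphism of $\A^N_k$ of degree $d\geq2$. Write $\delta:=\deg f^{-1}$. Following Sibony \cite{Si}, $f$ is called \emph{regular} if the indeterminacy sets $I^+$ and $I^-$ of $f$ and $f^{-1}$ in $\p^N$ are disjoint. There are then positive integers $p,q$ such that
\[p+q=N\quad\text{and}\quad d^p=\delta^q.\]
In particular, $d\neq\delta$ when $N$ is odd. When $k$ is a number field and $h$ is the standard height, Kawaguchi \cite{Ka} constructed the canonical heights
\[\widehat h^+:=\lim_{n\to\infty}d^{-n}h\circ f^n,\qquad \widehat h^-:=\lim_{n\to\infty}\delta^{-n}h\circ f^{-n},\qquad \widehat h:=\widehat h^++\widehat h^-.\]
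The zeros of $\widehat h$ are the periodic points of $f$.

Ingram \cite{In} and Gauthier and Vigny \cite{GV} determined when a marked point of a non-isotrivial family of plane automorphisms has height zero: it must be periodic for all parameters. The next question is whether a marked point which is not identically periodic can be periodic for infinitely many parameters. For a constant family, a marked point is a curve in $\A^N$, and this is the dynamical Manin--Mumford problem. The first result on it is the following \cite{DF}.

\begin{theorem}[Dujardin--Favre]
Let $f$ be a regular automorphism of the plane in characteristic zero. If some curve contains infinitely many periodic points of $f$, then the Jacobian of $f$ is algebraic and all its conjugates have modulus $1$.
\end{theorem}

Dujardin and Favre conjectured that such a curve exists only if an iterate of $f$ is conjugate to its inverse by an involution. This conjecture in the plane is the subject of the recent work \cite{GZ} of Gauthier and Zhang. No such involution exists when $d\neq\delta$, so in higher dimension one expects finiteness on every curve for these maps. We confirm this expectation.

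\begin{mainTheorem}
Let $f$ be a regular polynomial automorphism of $\A^N$ over a field $k$ of characteristic zero, with $\deg f\neq\deg f^{-1}$. Let $C\subset\A^N_{\bar k}$ be an algebraic curve. Then
\begin{enumerate}
\item $C$ contains only finitely many periodic points of $f$;
\item if $k$ is a number field, there is $\varepsilon>0$ such that the set $\{x\in C(\bar k):\widehat h(x)\leq\varepsilon\}$ is finite.
\end{enumerate}
\end{mainTheorem}

\begin{Corollary}
If $N$ is odd, both conclusions hold for every regular polynomial automorphism of $\A^N$ and every curve.
\end{Corollary}

The Corollary fails in every even dimension. Indeed, the H\'enon map $(x,y)\mapsto(y,y^2-x)$ has infinitely many periodic points on the diagonal \cite{DF}, and one can take products of copies of this map. We do not classify the curves with infinitely many periodic points when $d=\delta$, and we do not treat subvarieties of higher dimension.

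\medskip

The new difficulty in higher dimension lies at infinity. In the plane, $I^-$ is a point, and near it the Green function is the logarithm of the modulus of a B\"ottcher coordinate. In general, $f$ induces on $I^-$ a polarized endomorphism of a variety of dimension $p-1$. This endomorphism may have superattracting points and totally invariant subvarieties. The same obstacle appears for polynomial endomorphisms of the plane in the work of Dujardin, Favre and Ruggiero \cite{DFR}, whose main theorem requires a point at infinity that is not eventually superattracting. Here no such condition is needed.

\medskip

Suppose that a curve $C$ carries a sequence of points whose heights tend to zero. As in \cite{DF,DFR}, we first use arithmetic equidistribution. It shows that the branches of $f^n(C)$ at infinity eventually pass through periodic points, and that the two Green functions are proportional along one branch.

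The main step is Theorem~\ref{tm:speed}: at time $n$, the branch meets the periodic point to order $d^{n-o(n)}$. If the order grew more slowly, the Schwarz lemma would force the directions of the points of $f^n(C)$ to have small entropy. One could then construct an integral polynomial so small on the curve that it would violate the product formula. This step uses a product basis in the spirit of Looper \cite{Lo} and Taylor approximation on Bowen balls in the spirit of Yomdin \cite{Yo}.

We then compare the forward and backward B\"ottcher series, an idea which goes back to Baker and DeMarco \cite{BD}. Runge's method, used at infinity as in \cite{Xi}, turns the comparison into polynomial relations between the future and the past of $C$. Because of the loss $d^{o(n)}$, the degrees of these relations are only subexponential, and we obtain no invariant subvariety. We work instead with varieties whose degrees stay small over long intervals of time, which we find by the descent used in zero estimates \cite{Ph}. An approximate form of the product formula for dynamical degrees \cite{DN} then gives $d=\delta$.

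Finally, a specialization argument extends the result to all fields of characteristic zero.

\section{Small curves}\label{sec:small}

\subsection{Definition and first properties}

Until Section~\ref{sec:special}, $f$ is a regular automorphism defined over a number field $K$, which we may enlarge finitely many times. The degrees $d$ and $\delta$ are allowed to be equal. Places $v$ of $K$ carry the usual weights $n_v$. We use Hermitian norms at archimedean places and maximum norms at the others. The symbol $O_v(1)$ stands for a quantity bounded by a constant $c_v$, with $c_v=0$ for almost all $v$. We fix an archimedean place $v_0$, hence an embedding $\bar\Q\subset\C$, and we normalize $dd^c\log|t|$ to be the Dirac mass.

Let $F$ and $F^-$ be the top degree parts of $f$ and $f^{-1}$. Their zero sets in $H_\infty=\p^{N-1}$ are $I^+$ and $I^-$. By \cite{Si}, the iterates of $f$ are regular, with $\deg f^n=d^n$ and $\deg f^{-n}=\delta^n$. Moreover, $F$ induces a finite surjective morphism $g:I^-\to I^-$ with $g^*\mathcal O(1)=\mathcal O(d)$. By \cite{Si,Ka}, the Green functions
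\[G_v^+:=\lim d^{-n}\log^+\|f^n\|_v,\qquad G_v^-:=\lim\delta^{-n}\log^+\|f^{-n}\|_v\]
exist, are continuous, and satisfy
\begin{equation}\label{eq:max}
\max(G_v^+,G_v^-)=\log^+\|\cdot\|_v+O_v(1).
\end{equation}
They are the local components of $\widehat h^\pm$.

\begin{definition}
An irreducible curve $C\subset\A^N_{\bar\Q}$ is \emph{small} if it contains a sequence of distinct points $x_i$ with $\widehat h(x_i)\to0$.
\end{definition}

We fix a small curve, identify it with its normalization, and write $\bar C=C\cup\Sigma$ for its smooth completion. We view $\gamma\in\Sigma$ as a branch $\gamma(t)\in K((t))^N$, where $t\in K(C)$ is a local parameter. We set $\gamma_n:=f^n\circ\gamma$.

\begin{lemma}\label{lm:poles}
There are $n_0\geq0$ and divisors $\D^\pm=\sum_{\gamma\in\Sigma}a_\gamma^\pm[\gamma]$, with $a^\pm_\gamma\in\Q_{>0}$, such that for $n\geq n_0$ the polar divisors of $f^n$ and $f^{-n}$ on $\bar C$ are $d^n\D^+$ and $\delta^n\D^-$. Moreover, on $C$ and uniformly in $n\geq n_0$,
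\begin{equation}\label{eq:unif}
\log^+\|f^n\|_v=d^nG_v^++O_v(1),\qquad \log^+\|f^{-n}\|_v=\delta^nG_v^-+O_v(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $a_n\geq1$ be the order of the pole of $\gamma_n$. Since $F$ and $F^-$ have no common zero, $a_n=\max(a_{n+1}/d,\,a_{n-1}/\delta)$. Hence $a_{n+1}=da_n$ implies $a_{n+2}=da_{n+1}$. If this equality held for no $n\geq0$, we would have $a_n=\delta^{-n}a_0$, which is absurd. This gives $\D^+$.

Comparing Weil functions of the same divisor, we get $\log^+\|f^{n_0+1}\|_v=d\log^+\|f^{n_0}\|_v+O_v(1)$ on $C$. By \eqref{eq:max},
\[\log^+\|f^n\|_v=\max(d^nG_v^+,\delta^{-n}G_v^-)+O_v(1)\]
for all $n$. Together these give $\delta^{-n_0}G_v^-\leq d^{n_0}G^+_v+O_v(1)$ on $C$, and the first half of \eqref{eq:unif} follows. The case of $f^{-1}$ is the same.
\end{proof}

By \eqref{eq:unif}, $\bar\D^\pm:=(\D^\pm,(G_v^\pm)_v)$ is a uniform limit of normalized pull-backs of the standard adelic metric. It is thus a semipositive adelic divisor in the sense of \cite{Zh}. Its height is nonnegative on $\bar C$ and equals $\widehat h^\pm$ on $C$. We write $\mu^\pm_v=dd^cG_v^\pm$ for its curvature measure on the analytification of $\bar C$ at $v$.

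\begin{proposition}\label{prop:small}
The following hold.
\begin{enumerate}
\item For every $v$, the function $G_v^\pm$ vanishes on the support of $\mu_v^\pm$.
\item Every $\gamma\in\Sigma$ has height zero for $\bar\D^\pm$. For large $n$, the points $\gamma_n(0)\in I^-$ and $\gamma_{-n}(0)\in I^+$ are periodic for $f$ and $f^{-1}$ respectively.
\item There are $\gamma\in\Sigma$ and $c\in\Q_{>0}$ such that $G^-_{v_0}=c\,G^+_{v_0}$ near $\gamma$ on $C(\C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\gamma$ maximizing $c:=a_\gamma^-/a_\gamma^+$. The adelic divisor $\bar\D^0:=(c\D^+,(\max(cG^+_v,G^-_v))_v)$ is also semipositive with nonnegative height. Let $\bar\D=(\D,(G_v))$ be any of $\bar\D^+,\bar\D^-,\bar\D^0$. The height of $x_i$ for $\bar\D$ tends to $0$, so Zhang's inequality \cite{Zh} gives
\[0=\bar\D^2=h_{\bar\D}(\D)+\sum_vn_v\int G_v\,dd^cG_v.\]
All terms are nonnegative, so they vanish. This proves (1) and the first part of (2).

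For $n>n_0$, the pole of $f^{-1}(\gamma_n)$ is smaller than that of $\gamma_n$. Hence $\gamma_n(0)\in I^-$, and $\gamma_{n+1}(0)=g(\gamma_n(0))$. The canonical height of $\gamma_n(0)$ for $g$ is $d^nh_{\bar\D^+}(\gamma)=0$, so this point is preperiodic. This proves (2).

Let $\kappa_v^\pm$ be the value at $t=0$ of $G_v^\pm(\gamma(t))+a_\gamma^\pm\log|t|_v$. The three heights of $\gamma$ vanish:
\[\sum n_v\kappa_v^+=\sum n_v\kappa_v^-=\sum n_v\max(c\kappa_v^+,\kappa_v^-)=0.\]
Hence $c\kappa_v^+=\kappa_v^-$ for all $v$. By the equidistribution theorem \cite{Yu}, $\mu_{v_0}^+$ and $\mu_{v_0}^-$ are proportional. So $cG^+_{v_0}-G^-_{v_0}$ vanishes on their common support, is harmonic elsewhere on $C(\C)$, and is bounded below near $\Sigma$. It is therefore nonnegative. It extends harmonically across $\gamma$ with value $0$, so it vanishes near $\gamma$.
\end{proof}

From now on, $\gamma$ is the branch given by (3). After replacing $f$ by an iterate and increasing $n_0$, we have $\gamma_n(0)=\xi$ and $\gamma_{-n}(0)=\xi^-$ for all $n\geq n_0$, where $\xi\in I^-$ and $\xi^-\in I^+$ are fixed points. Until the end of Section~\ref{sec:speed} we only consider forward iterates, and we write $a=a^+_\gamma$, $G_v=G_v^+$, $\mu_v=\mu_v^+$ and $G=G_{v_0}$. Choose a linear form $\ell$ with $\ell(\xi)\neq0$, scaled so that $\eta:=(\ell\circ f)/\ell^d$ takes the value $1$ at $\xi$.

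\begin{definition}
Let $\m$ be the maximal ideal of $\xi$ in $\p^N$. The \emph{order of contact} at time $n\geq n_0$ is $s_n:=\min\{\ord_t\varphi(\gamma_n):\varphi\in\m\}\geq1$.
\end{definition}

The function $1/\ell\in\m$ has order $ad^n$ along $\gamma_n$, so $s_n\leq ad^n$. Since $f^{-1}(\gamma_n)=\gamma_{n-1}$, the components of $F^-/\ell^\delta$ have order at least $ad^n$. These functions and $f^*\m$ generate an $\m$-primary ideal, because $g$ is finite. Thus $\min(s_{n+1},ad^n)\leq Cs_n$. As $f^*\m\subset\m$, we obtain
\begin{equation}\label{eq:ratio}
s_n\leq s_{n+1}\leq Cs_n.
\end{equation}
Here and below, $C$ also denotes constants, which may change from line to line.

\begin{lemma}\label{lm:discs}
There are $r_v>0$ and $C_v\geq1$, equal to $1$ for almost all $v$, such that for $n\geq n_0$ and $0<|t|_v<r_v$,
\[\|\gamma_n(t)\|_v\leq C_v|\ell(\gamma_n(t))|_v\quad\text{and}\quad C_v^{-1}\leq|\ell(\gamma_n(t))|_v\,e^{-d^nG_v(\gamma(t))}\leq C_v.\]
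\end{lemma}

\begin{proof}
By Proposition~\ref{prop:small}(1), $\mu_v$ has no mass near $\gamma$. On a small disc we thus have $G_v=\log|t^{-a}\Phi_v(t)|_v$, where $\Phi_v$ is an analytic unit, which is constant if $v$ is finite. For almost all $v$, this holds on the open unit disc with $\Phi_v=1$, by \eqref{eq:unif} at time $n_0$ and Eisenstein's theorem. By \eqref{eq:unif}, the norm of the analytic vector $\gamma_n\,t^{ad^n}\Phi_v^{-d^n}$ is bounded above and below on a small disc, uniformly in $n$. Its value at $t=0$ represents $\xi$. The Schwarz lemma gives the result on a smaller disc independent of $n$, and no shrinking is needed for almost all $v$.
\end{proof}

\subsection{Estimates on the level sets}

Let $U\subset\bar C(\C)$ be the connected component of $\{G>0\}\cup\Sigma$ containing $\gamma$. By Proposition~\ref{prop:small}(1), on $U$ we have
\[G=\sum_{\gamma'\in\Sigma\cap U}a^+_{\gamma'}g_{\gamma'},\]
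where $g_{\gamma'}$ is the Green function of $U$ with pole at $\gamma'$. By the maximum principle, $g_\gamma\geq c_0G$ on $U\cap\{G\leq1\}$ for some $c_0>0$. Put $a_U:=\sum_{\gamma'\in\Sigma\cap U}a^+_{\gamma'}$ and, for $R\geq0$,
\[\nu_R:=a_U^{-1}\,dd^c\max(G\mathbf 1_U,R).\]
For $R>0$, this probability measure is the weighted mean of the harmonic measures of $U\cap\{G>R\}$ seen from the points of $\Sigma\cap U$. By \eqref{eq:unif}, there is $R_0$ such that $\log\|f^n\|=d^nG+O(1)$ where $d^nG\geq R_0$. On that part of $U$, the direction $\pi_n:=[f^n]\in\p^{N-1}$ is a holomorphic map.

Let $P$ be a polynomial in $m$ vector variables, homogeneous of degree $k$ in each of them. Evaluating on unit vectors defines a function $|P|$ on $(\p^{N-1})^m$, whose maximum we denote by $\|P\|$. The polynomial
\[Q(x):=P(x,f(x),\dots,f^{m-1}(x))\]
has degree at most $\kappa:=k(1+d+\dots+d^{m-1})$. Its part of degree $\kappa$ is $\widetilde P(x):=P(x,F(x),\dots,F^{m-1}(x))$. We set
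\[o_n(P):=\ord_t(Q/\ell^\kappa)(\gamma_n),\qquad |P|_n:=|P|(\pi_n,\dots,\pi_{n+m-1}).\]
The same definition, with $m=1$, applies to the form $\widetilde P$, and
\begin{equation}\label{eq:top}
\min(o_n(P),ad^n)=\min(o_n(\widetilde P),ad^n).
\end{equation}

\begin{lemma}\label{lm:jensen}
Let $R_0d^{-n}\leq R\leq1$. There is a constant $C$, independent of $P,k,m,n,R$, such that:
\begin{enumerate}
\item on $U\cap\{G=R\}$, we have $\log|P|_n\leq\log\|P\|+Ckm-c_0\,o_n(P)R$;
\item if $P$ has coefficients in $\mathcal O_K$, and all its conjugates have norm at most $H\geq1$, then
\[\int\log|P|_n\,d\nu_R\geq-C(km+\log H)-C_P\,(1+o_n(P))R,\]
where $C_P$ does not depend on $n$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q_n:=Q\circ f^n$ and $u:=\log|Q_n|-\kappa d^nG$. We may assume $Q_n\not\equiv0$ on $C$. For $\gamma'\in\Sigma\cap U$, write the order of the pole of $Q_n$ at $\gamma'$ as $\kappa d^na^+_{\gamma'}-o_{\gamma'}$. Then $o_{\gamma'}\geq0$ and $o_\gamma=o_n(P)$. The function $u$ is subharmonic on $U$, and it is bounded above by \eqref{eq:unif}. Hence
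\begin{equation}\label{eq:schwarz}
u\leq\log\|P\|+Ckm-\sum_{\gamma'}o_{\gamma'}g_{\gamma'}.
\end{equation}
Since $\log|P|_n=u+O(km)$ on $\{G=R\}$, this proves (1).

We next compare the branches in $U$. By Lemma~\ref{lm:discs} and Cauchy's inequalities, the leading coefficient $b\in K^*$ of $(Q/\ell^\kappa)(\gamma_n)$ satisfies $|b|_v\leq C_{P,v}r_v^{-o_\gamma}$, with $C_{P,v}=1$ for almost all $v$. The product formula gives $\log|b|_{v_0}\geq-C_P(1+o_\gamma)$. Letting $t\to0$ in \eqref{eq:schwarz} gives
\[\log|b|_{v_0}\leq C_P(1+o_\gamma)-\sum_{\gamma'\neq\gamma}o_{\gamma'}g_{\gamma'}(\gamma).\]
As $g_{\gamma'}(\gamma)>0$, we conclude that
\begin{equation}\label{eq:branches}
\sum_{\gamma'}o_{\gamma'}\leq C_P(1+o_n(P)).
\end{equation}

The points of $\Sigma$ have height zero, so the Mahler formula \cite{CLT} reads
\[\sum_vn_v\int\log|Q_n|_v\,d\mu_v=\sum_{z\in C,\ Q_n(z)=0}\widehat h^+(z)\ \geq\ n_{v_0}\sum_{z\in U\setminus\Sigma,\ Q_n(z)=0}G(z).\]
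On the support of $\mu_v$, we have $\log^+\|f^n\|_v=O_v(1)$. We use this to bound from above the integrals at the places $v\neq v_0$, and the integral against the positive measure $\mu_{v_0}-a_U\nu_0$. We get
\[a_U\int\log|Q_n|\,d\nu_0-\sum_zG(z)\geq-C(km+\log H),\]
where $z$ runs over the zeros of $Q_n$ in $U\setminus\Sigma$. On the other hand, Green's formula gives
\[a_U\int\log|Q_n|\,d(\nu_R-\nu_0)=R\Big(\kappa d^na_U-\sum_{\gamma'}o_{\gamma'}\Big)-\sum_z\min(G(z),R).\]
Adding the last two relations and using \eqref{eq:branches} proves (2).
\end{proof}

We use the chordal distance on $\p^{N-1}$, given on unit vectors by $\dist(x,y)^2=1-|\langle x,y\rangle|^2$. For $R\geq R_0d^{-n}$, set
\[M_n(R):=\int(\log\|f^n\|-d^nG)\,d\nu_R,\]
and extend $M_n$ to smaller $R$ as a constant. These functions are uniformly bounded.

\begin{lemma}\label{lm:coupling}
For $0<R'<R$, there is a random pair $(y,z)$, where $y$ has law $\nu_R$ and $z$ has law $\nu_{R'}$, such that for all $n$ with $R_0d^{-n}\leq R'$,
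\[\mathbb E\,\dist(\pi_n(y),\pi_n(z))^2\leq C\,(M_n(R')-M_n(R)).\]
In particular, $M_n$ is non-increasing.
\end{lemma}

\begin{proof}
Given $y$, choose $z$ according to the harmonic measure of $U\cap\{G>R'\}$ seen from $y$. Then $z$ has law $\nu_{R'}$. The function $u:=\log\|f^n\|-d^nG$ is a potential for the pull-back of the Fubini--Study form by $\pi_n$, also at the points of $\Sigma\cap U$. Hence $Cu-\dist(\pi_n(y),\pi_n(\cdot))^2$ is subharmonic, for a constant $C$ depending only on $N$. Apply the submean inequality at $y$ and integrate over $y$.
\end{proof}

\section{Height and order of contact}\label{sec:speed}

This section is devoted to the following statement.

\begin{theorem}\label{tm:speed}
We have $\frac1n\log s_n\to\log d$.
\end{theorem}

Since $s_n\leq ad^n$, we argue by contradiction and assume that $\liminf\frac1n\log s_n<\log d$.

\subsection{Slow contact produces an invariant variety}

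Let $\sigma$ be the shift on the compact space $\beta\N$ of ultrafilters. We write $\lim_\omega$ for the limit along $\omega$, and $\sigma^i\omega$ corresponds to replacing $n$ by $n+i$. Average the Dirac masses at the integers $n<n_k$, along a sequence $n_k$ realizing the lower limit. Any limit point is a $\sigma$-invariant probability measure $\mathbf m$, carried by the non-principal ultrafilters.

The function $\chi(\omega):=\lim_\omega\log(s_{n+1}/s_n)$ is continuous by \eqref{eq:ratio}, and $\int\chi\,d\mathbf m<\log d$. The function $b(\omega):=\lim_\omega s_n/d^n\in[0,a]$ satisfies $b\circ\sigma=b\,e^\chi/d$. By Poincar\'e recurrence, the Birkhoff average of $\chi$ equals $\log d$ almost everywhere on $\{b>0\}$. So the invariant set $\mathcal S$ on which $b=0$ and this average is less than $\log d$ has positive measure.

For $\omega\in\mathcal S$, the forms $P$ over $\bar\Q$ with $\lim_\omega o_n(P)/s_n=\infty$ generate a homogeneous prime ideal. Let $Z(\omega)\subset\p^{N-1}$ be its zero set. This ideal contains the components of $F^-$, and it is contained in the ideal of $\xi$. The latter inclusion is strict: since $1/\ell$ has order much larger than $s_n$, some linear form vanishing at $\xi$ has order $s_n$. Hence $\xi\in Z(\omega)\subset I^-$ and $\dim Z(\omega)\geq1$.

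The orders $o_{n+1}(P)$ and $o_n(P\circ F)$ agree after truncation at $ad^n$. So \eqref{eq:ratio} gives $Z(\sigma\omega)=g(Z(\omega))$. There are only countably many subvarieties over $\bar\Q$. By recurrence, $Z(\omega)$ is therefore $g$-periodic for almost every $\omega\in\mathcal S$.

Finally, for $0<\rho\leq1$, set
\[M_\omega(\rho):=\lim_\omega M_n(\rho/s_n),\qquad\osc(\omega,\rho):=M_\omega(0^+)-M_\omega(\rho).\]
The functions $\osc(\cdot,\rho)$ are uniformly bounded and decrease to $0$ as $\rho\to0$. So do their Birkhoff averages, almost everywhere.

We fix a typical $\omega\in\mathcal S$ and put $Z:=Z(\omega)$ and $e:=\dim Z$. After replacing $f$ by an iterate, and $C$ by one of its images, we have $g(Z)=Z$. Moreover, there is $\theta\in(1,d)$ such that
\begin{gather}
\lim_\omega s_{n+m}/s_n\leq\theta^m\quad\text{for all large }m,\label{eq:slow}\\
\lim_{\rho\to0}\ \limsup_{m\to\infty}\ \frac1m\sum_{i<m}\osc(\sigma^i\omega,\rho)=0.\label{eq:osc}
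\end{gather}
We enlarge $K$ so that $Z$ is defined over $K$. For $x\in Z(\C)$ and $P$ as in Section~\ref{sec:small}, we write $|P|(x):=|P|(x,g(x),\dots,g^{m-1}(x))$.

\begin{proposition}\label{prop:limit}
Let $m$ be large and $0<\rho'<\rho\leq1$. There is a random pair $(Y,Y')$ of points of $Z(\C)$ with the following properties.
\begin{enumerate}
\item $\mathbb E\sum_{i<m}\dist(g^iY,g^iY')^2\leq C\sum_{i<m}\osc(\sigma^i\omega,\rho)$.
\item If $\widetilde P/\ell^\kappa$ belongs to the $l$-th power of the maximal ideal of $\mathcal O_{Z_\C,\xi}$, then on the support of the law of $Y$,
\[\log|P|\leq\log\|P\|+Ckm-c_0\,l\rho\,\theta^{-m}.\]
\item If $P$ is as in Lemma~\ref{lm:jensen}(2) and $\widetilde P|_Z\neq0$, then
\[\mathbb E\log|P|(Y')\geq-C(km+\log H)-C_P\rho'.\]
\end{enumerate}
The constant $C$ is independent of $m,\rho,\rho',P$, and $C_P$ is independent of $\rho'$.
\end{proposition}

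\begin{proof}
Take $R=\rho/s_{n+m}$ and $R'=\rho'/s_{n+m}$, and let $(y,z)$ be given by Lemma~\ref{lm:coupling}. Since $b(\omega)=0$, we have $d^nR'\to\infty$ along $\omega$. Let $(Y,Y')$ be the limit in law of $(\pi_n(y),\pi_n(z))$ along $\omega$. Lemma~\ref{lm:jensen}(1), applied to equations of $Z$, shows that $Y,Y'\in Z$. The norm of $f^n$ tends to infinity on both level sets, and $Z\cap I^+=\varnothing$. So $\pi_{n+i}$ becomes $g^i\circ\pi_n$ in the limit.

As $s_{n+i}\leq s_{n+m}$, monotonicity gives
\[\lim_\omega\big(M_{n+i}(R')-M_{n+i}(R)\big)\leq\osc(\sigma^i\omega,\rho),\]
which proves (1). In (2), the definition of $Z$ and \eqref{eq:top} give $o_n(P)\geq ls_n$ for $\omega$-almost all $n$. We conclude by Lemma~\ref{lm:jensen}(1) and \eqref{eq:slow}. In (3), they give $o_n(P)=O(s_n)$. We conclude by Lemma~\ref{lm:jensen}(2) and the upper semicontinuity of $\log|P|$.
\end{proof}

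\subsection{Entropy and the product formula}

Fix $\theta<\theta_1<\theta_2<d$. By a \emph{box} of radius $r$ we mean a product of $m$ closed balls of radius $r$ in $\p^{N-1}$.

\begin{lemma}\label{lm:cover}
For every small $\varepsilon>0$ there is $\rho>0$ with the following property. For all large $m$ and all $\rho'<\rho$, there are at most $\theta_1^{em}$ boxes of radius $2\varepsilon$ whose union contains $(g^iY')_{i<m}$ with probability at least $3/4$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_J$ be a maximal set of points in the support of the law of $Y$ such that $\max_{i<m}\dist(g^iy_j,g^iy_{j'})>\varepsilon$ for $j\neq j'$. Clearly $J\leq(C/\varepsilon)^{2Nm}$. Choose unit vectors $y_{j,i}$ representing $g^iy_j$, and set
\[P_j(x_0,\dots,x_{m-1}):=\prod_{i<m}\langle x_i,y_{j,i}\rangle^k.\]
Then $\|P_j\|=|P_j|(y_j)=1$, and $|P_j|(y_{j'})\leq(1-\varepsilon^2)^{k/2}$ for $j'\neq j$. Taking $k=C_\varepsilon m$ makes the last quantity less than $1/2J$.

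Put $l:=\lceil m^3\theta^m\rceil$. The hypothesis of Proposition~\ref{prop:limit}(2) amounts to at most $Cl^e$ linear conditions. If $J>Cl^e$, they are satisfied by some $P=\sum c_jP_j$ with $\max|c_j|=1$. Then $|P|(y_j)\geq1/2$ for some $j$, while
\[\log|P|(y_j)\leq\log J+CC_\varepsilon m^2-c_0\rho m^3.\]
This is impossible for large $m$. Hence $J\leq Cm^{3e}\theta^{em}$.

Let $\beta>0$. By \eqref{eq:osc}, Proposition~\ref{prop:limit}(1) and Markov's inequality, if $\rho$ is small and $m$ is large, then with probability at least $3/4$ we have $\dist(g^iY,g^iY')\leq\varepsilon$ for all but $\beta m$ indices $i<m$. On this event, $(g^iY')_{i<m}$ lies in a box of radius $2\varepsilon$ determined by three data: a point $y_j$, the set of bad indices, and a point of a fixed $\varepsilon$-net for each bad index. The number of these boxes is at most
\[J\sum_{i\leq\beta m}\binom mi(C/\varepsilon)^{2N\beta m}.\]
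If $\beta$ is small enough in terms of $\varepsilon$, this is at most $\theta_1^{em}$ for large $m$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{tm:speed}]
The map $g|_Z$ has degree $\Lambda:=d^e$. Choose forms $E_1,\dots,E_\Lambda$ of the same degree $k$, with coefficients in $\mathcal O_K$, such that the $E_\alpha/\ell^k$ form a basis of $K(Z)$ over $g^*K(Z)$. For $\alpha\in\{1,\dots,\Lambda\}^m$, put
\[P_\alpha(x_0,\dots,x_{m-1}):=\prod_{i<m}E_{\alpha_i}(x_i).\]
By multiplicativity of bases in a tower of fields, the $\Lambda^m$ forms $\widetilde P_\alpha$ are linearly independent on $Z$. Let $\mathcal P_m$ be the finite set of nonzero combinations of the $P_\alpha$ with coefficients in $\{0,\pm1\}$. By Proposition~\ref{prop:limit}(3), there is $C_1$, independent of $m$ and $\rho$, such that if $\rho'$ is small enough in terms of $m$, then
\begin{equation}\label{eq:lower}
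\log\|P\|\leq C_1m\quad\text{and}\quad\mathbb E\log|P|(Y')\geq-C_1m\qquad\text{for all }P\in\mathcal P_m.
\end{equation}

We now construct an element of $\mathcal P_m$ violating \eqref{eq:lower}. Put $A:=4C_1$. Choose $\beta'>0$ so small that, for large $m$, there are at most $(\theta_2/\theta_1)^{em}$ monomials of degree at most $\beta'm$ in $Nm$ variables.

Consider a box of radius $2\varepsilon$ whose center is represented by unit vectors $c_i$. Its points are represented by $c_i+w_i$, with $w_i\perp c_i$ and $\|w_i\|\leq3\varepsilon$. These vectors have norm at least $1$, so $|P|\leq|P(c+w)|$. Expand $P_\alpha(c+w)$ in orthonormal coordinates for the $w_i$. The sum of the moduli of the coefficients is at most $C^m$, so the terms of degree greater than $\beta'm$ contribute at most $C^m(3\varepsilon)^{\beta'm}$. We fix $\varepsilon$ so that this is at most $\Lambda^{-m}e^{-Am}$. We then take $\rho$ and the boxes given by Lemma~\ref{lm:cover}.

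To each of the $2^{\Lambda^m}$ sums of distinct $P_\alpha$, attach the list of its Taylor coefficients of degree at most $\beta'm$ at the centers of all the boxes. This is a vector with $T\leq\theta_2^{em}$ complex entries, each of modulus at most $(C\Lambda)^m$. Cut the range of these vectors into cells in which each entry varies by at most $e^{-Am}/T$. The number of cells is at most $\exp(Cm\theta_2^{em})$. This is less than $2^{\Lambda^m}$ for large $m$, because $\theta_2<d$.

Two of the sums thus lie in the same cell. Their difference $P\in\mathcal P_m$ satisfies $|P|\leq2e^{-Am}$ on every box. Therefore
\[\mathbb E\log|P|(Y')\leq-\tfrac34Am+\tfrac14C_1m+\log2<-C_1m\]
for large $m$. This contradicts \eqref{eq:lower}.
\end{proof}

\section{The dynamical Manin--Mumford property}

\subsection{Relating the future to the past}

Theorem~\ref{tm:speed} applies to $f^{-1}$ as well. Let $s^-_n$ be the order of contact of $\gamma_{-n}$ with $\xi^-$. Set
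\[f_1:=f^p,\qquad f_2:=f^{-q},\qquad \mathbf f:=f_1\times f_2,\qquad\lambda:=d^p=\delta^q.\]
Both $f_1$ and $f_2$ have degree $\lambda$. Their inverses have degrees $\beta_1:=\delta^p$ and $\beta_2:=d^q$, and $\beta_1/\beta_2=(\delta/d)^N$. Let $\Gamma_j\subset\A^N\times\A^N$ be the image under $\mathbf f^j$ of the diagonal copy of $C$. By Theorem~\ref{tm:speed},
\begin{equation}\label{eq:bj}
b_j:=\lambda^j/\min(s_{pj},s^-_{qj})\quad\text{satisfies}\quad\log^+b_j=o(j).
\end{equation}
In this subsection and the next, we work over $\C$.

\begin{lemma}\label{lm:bottcher}
There are integers $A,B\geq1$ with the following property. For every large $j$ and every $L$, there are formal functions $u^+$ at $\xi$ and $u^-$ at $\xi^-$ on $\p^N$, each a unit times a local equation of $H_\infty$, such that
\[u^+(\gamma_{pj})^A-u^-(\gamma_{-qj})^B=O(t^L).\]
\end{lemma}

\begin{proof}
Near $\gamma$, write $G=\log|t^{-a}\Phi(t)|+\mathrm{const}$, with $\Phi$ holomorphic and $\Phi(0)=1$. Define $c_n\in\C^*$ and $\psi_n$ by
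\[\ell(\gamma_n)=c_nt^{-ad^n}\Phi^{d^n}\psi_n,\qquad\psi_n(0)=1.\]
By Lemma~\ref{lm:discs}, the functions $\log|\psi_n|$ are uniformly bounded on a fixed disc. So each Taylor coefficient of $\log\psi_n$ is bounded in $n$. Moreover, $\psi_{n+1}=\psi_n^d\,\eta(\gamma_n)$ and $\eta(\gamma_n)=1+O(t^{s_n})$. A coefficient of $\log\psi_n$ of index less than $s_n$ is thus multiplied by $d$ at every later step, and must vanish. Hence $\psi_n=1+O(t^{s_n})$.

For $r\geq1$, the formal function
\[u_r:=\ell^{-1}\prod_{i<r}(\eta\circ f^i)^{-1/d^{i+1}}\]
is a unit times an equation of $H_\infty$, and
\[u_r(\gamma_n)=c_n^{-1}(t^a\Phi^{-1})^{d^n}\psi_{n+r}^{-1/d^r}.\]
The last factor tends $t$-adically to $1$ as $r\to\infty$, because $s_{n+r}\to\infty$.

By Proposition~\ref{prop:small}(3), the same construction for $f^{-1}$ has $ca$ and $\Phi^c$ in place of $a$ and $\Phi$. Write $c=A/B$, take $r$ large in both constructions, and multiply by suitable constants.
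\end{proof}

The degree of a closed subset of affine space will mean the sum of the degrees of its irreducible components.

\begin{proposition}\label{prop:runge}
Let $j$ be large and let $V_1,V_2\subset\A^N$ be irreducible varieties with $\Gamma_j\subset V_1\times V_2$. Assume that $\Delta\geq2$ bounds $\deg V_1$, $\deg V_2$ and $b_j$. Then some polynomial of degree at most $\Delta^C$ vanishes on $\Gamma_j$ but not on $V_1\times V_2$. The constant $C$ depends only on $f$ and on the curve.
\end{proposition}

\begin{proof}
Let $e_i:=\dim V_i$ and $e:=e_1+e_2$. A general linear projection $V_i\to\A^{e_i}$ extends to a finite morphism $\bar V_i\to\p^{e_i}$ of degree $\deg V_i$. At the image of $\xi$, respectively $\xi^-$, we use affine coordinates on $\p^{e_i}$, one of which is an equation $u_i$ of the hyperplane at infinity. Let $\mathcal O$ be the ring of formal power series in these $e$ coordinates, and $\mathfrak n$ its maximal ideal. Along the branch $(\gamma_{pj},\gamma_{-qj})$ of $\Gamma_j$, the elements of $\mathfrak n$ have order at least $\lambda^j/\Delta$.

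The completed local ring $\mathcal O'$ of $\bar V_1\times\bar V_2$ at $(\xi,\xi^-)$ is a finite, reduced, torsion-free $\mathcal O$-algebra of rank $r\leq\Delta^2$. By Lemma~\ref{lm:bottcher}, there are units $\epsilon_1,\epsilon_2\in\mathcal O'$ such that $S:=\epsilon_1u_1^A-\epsilon_2u_2^B$ vanishes along the branch to an order as large as we wish. Its norm $S_0\in\mathcal O$ is a multiple of $S$ in $\mathcal O'$, so it has the same property. Modulo $u_2$, it is a unit times $u_1^{Ar}$. Hence, for every $L\geq1$,
\[\dim\mathcal O/((S_0)+\mathfrak n^L)\leq A\Delta^2L^{e-1}.\]

The polynomials $P$ on $\A^{e_1}\times\A^{e_2}$ of degree at most $k$ in each factor form a space of dimension at least $k^e/e!$. For each of them, $(u_1u_2)^kP\in\mathcal O$. The function induced by $P$ on $\Gamma_j$ has at most $C_1k\lambda^j$ poles on $\bar C$. Also, $(u_1u_2)^k$ has order at most $C_1k\lambda^j$ along the branch.

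Take $L:=\lceil3C_1k\Delta\rceil$ and $k:=\lceil C_2\Delta^{e+1}\rceil$, with $C_2$ so large that $k^e/e!>A\Delta^2L^{e-1}$. Choose $S$ vanishing to order at least $L\lambda^j$. There is then $P\neq0$ with $(u_1u_2)^kP\in(S_0)+\mathfrak n^L$. Along the branch, $P$ vanishes to order at least $2C_1k\lambda^j$, which exceeds its number of poles. So $P$ vanishes on $\Gamma_j$. It does not vanish on $V_1\times V_2$, because the projections are surjective.
\end{proof}

\subsection{Small curves force equal degrees}

We now prove the result from which the Main Theorem will follow.

\begin{theorem}\label{tm:equal}
If a regular polynomial automorphism defined over a number field admits a small curve, then $d=\delta$.
\end{theorem}

The proof relies on a numerical lemma, which we establish afterwards.

\begin{lemma}\label{lm:product}
Assume $d\neq\delta$. There are constants $C>0$ and $\tau>1$, depending only on $f$, with the following property. Let $W\subset\A^N\times\A^N$ be irreducible, and let $W_1,W_2$ be the closures of its projections. If, for some $M\geq1$,
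\[C\max\big(\deg\mathbf f^M(W),\deg\mathbf f^{-M}(W)\big)<\tau^M,\]
then $W=W_1\times W_2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{tm:equal}]
Call \emph{configuration} a sequence of data $(j,M,\Delta,V_1,V_2)$ such that:
\begin{itemize}
\item $M\to\infty$, $j\geq2M$, $\Delta\geq2$ and $\log\Delta=o(M)$;
\item $V_1,V_2$ are irreducible of constant dimensions, and $\Gamma_j\subset V_1\times V_2$;
\item $\Delta$ bounds $\deg f_1^i(V_1)$, $\deg f_2^i(V_2)$ and $b_{j+i}$ for all $|i|\leq M$.
\end{itemize}
Configurations exist: by \eqref{eq:bj}, one can take $V_1=V_2=\A^N$ and $j=4M$. We impose slightly more, namely $j-M\geq M$, which is the condition $j\geq 2M$ above, and we note that it passes to subintervals of $[j-M,j+M]$. Choose a configuration for which $e:=\dim V_1+\dim V_2$ is minimal.

For each $|i|\leq M$, apply Proposition~\ref{prop:runge} to $\Gamma_{j+i}\subset\mathbf f^i(V_1\times V_2)$, and intersect this product with the resulting hypersurface. The union $X$ of these intersections has dimension less than $e$ and contains $\Gamma_i$ for $|i-j|\leq M$. Its degree is at most $\Delta_1:=(2M+1)\Delta^C$, and we may assume $\Delta_1\geq\Delta$. Note that $\log\Delta_1=o(M)$.

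For $k\leq M/2$, put
\[X_k:=\bigcap_{|i|\leq k}\mathbf f^{-i}(X).\]
It contains $\Gamma_i$ for $|i-j|\leq M-k$. Recall from \cite{He} that a closed subset of $\A^{2N}$ of degree $\Delta_1$ is defined by polynomials of degree at most $\Delta_1$, and that a set defined by polynomials of degree at most $D$ has degree at most $D^{2N}$. Thus
\begin{equation}\label{eq:heintz}
\log\deg X_k\leq C(k+\log\Delta_1).
\end{equation}

Let $e(k)$ be the largest dimension of a component of $X_k$ containing some $\Gamma_i$ with $|i-j|\leq M-2k$. This function is non-increasing, with values in $[1,e-1]$. Put $k_0:=\lceil\log\Delta_1\rceil$, and let the integer $A$ tend to infinity so slowly that $A^{2N}k_0\leq M/2$. There is $k\in\{k_0,Ak_0,\dots,A^{2N-1}k_0\}$ with $e(Ak)=e(k)$. Choose a component $W$ of $X_{Ak}$ of dimension $e(k)$ containing some $\Gamma_{j'}$ with $|j'-j|\leq M-2Ak$.

Put $M':=(A-1)k$. For $|i|\leq M'$, the variety $\mathbf f^i(W)$ lies in $X_k$ and contains $\Gamma_{j'+i}$, where $|j'+i-j|\leq M-2k$. By the definition of $e(k)$, it is a component of $X_k$. So \eqref{eq:heintz} gives
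\[\log\deg\mathbf f^i(W)\leq Ck=o(M')\qquad\text{for }|i|\leq M'.\]
We also have $\log\Delta\leq k=o(M')$ and $j'-M'\geq j-M\geq M\geq M'$.

Projections do not increase degrees. After extraction, $j'$, $M'$ and the closures $W_1,W_2$ of the projections of $W$ therefore form a configuration. By minimality,
\[\dim W_1+\dim W_2\geq e>\dim W.\]
If $d\neq\delta$, this contradicts Lemma~\ref{lm:product}.
\end{proof}

\begin{remark}\normalfont
The hypothesis $d\neq\delta$ enters only through Lemma~\ref{lm:product}. When $d=\delta$, that lemma is false, as the graph of a reversing involution shows. Theorem~\ref{tm:speed} and Proposition~\ref{prop:runge} hold for all regular automorphisms.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lm:product}]
Let $e:=\dim W$ and $e_i:=\dim W_i$. On a sufficiently high normal projective model of $W$, consider the nef divisors
\[A_{i,n}:=\lambda^{-n}(f_i^n\circ\mathrm{pr}_i)^*H_\infty,\qquad B_{i,n}:=\beta_i^{-n}(f_i^{-n}\circ\mathrm{pr}_i)^*H_\infty,\qquad H_i:=\mathrm{pr}_i^*H_\infty.\]
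After pull-back to common models, $A_{i,n}$ and $B_{i,n}$ are non-increasing in $n$, and they equal $H_i$ for $n=0$. The corresponding Weil functions dominate the Green functions up to constants, so \eqref{eq:max} gives $H_i\leq A_{i,n}+B_{i,n}$. By monotonicity, intersection numbers of these divisors have limits as $n\to\infty$. We denote the limits by dropping the index $n$.

With $A:=A_1+A_2$, put
\[I_W(\alpha):=A^{\alpha_0}B_1^{\alpha_1}B_2^{\alpha_2}\qquad\text{for }\alpha_0+\alpha_1+\alpha_2=e.\]
Then $I_W(\alpha)\leq2^e\deg W$. Since $\mathbf f^*A_{i,n}=\lambda A_{i,n+1}$ and $\mathbf f^*B_{i,n}=\beta_i^{-1}B_{i,n-1}$, we have
\[I_{\mathbf f(W)}(\alpha)=\lambda^{\alpha_0}\beta_1^{-\alpha_1}\beta_2^{-\alpha_2}I_W(\alpha).\]
Call $\alpha$ \emph{balanced} if this factor equals $1$. There are finitely many possible factors. For suitable $C$ and $\tau$, the hypothesis therefore implies that every $\alpha$ with $I_W(\alpha)\geq\frac124^{-N}$ is balanced.

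The same reasoning applies on $W_1$ and $W_2$. As $(A_1+B_1)^{e_1}\geq\deg W_1\geq1$ on $W_1$, there are $i_1+k_1=e_1$ such that $A_1^{i_1}B_1^{k_1}\geq2^{-N}$ on $W_1$, and then $\lambda^{i_1}=\beta_1^{k_1}$. A general fiber of $W\to W_1$ has degree at least $1$, so $A_1^{i_1}B_1^{k_1}H_2^{e-e_1}\geq2^{-N}$ on $W$. Using $A_1\leq A$ and $H_2\leq A+B_2$, we find $\alpha$ with
\[\alpha_1=k_1\quad\text{and}\quad I_W(\alpha)\geq4^{-N}.\]
Symmetrically, we find $i_2+k_2=e_2$ with $\lambda^{i_2}=\beta_2^{k_2}$, and $\alpha'$ with $\alpha'_2=k_2$ and $I_W(\alpha')\geq4^{-N}$. Both $\alpha$ and $\alpha'$ are balanced.

Suppose that $\alpha\neq\alpha'$. There are only three coordinates, so after exchanging $\alpha$ and $\alpha'$ we may assume that $\alpha-\alpha'$ has a single positive coordinate. Let $r$ be its value and $E\in\{A,B_1,B_2\}$ the corresponding class. Let $E'$ be the sum of the two other classes, and let $\Theta$ be the monomial with exponents $\min(\alpha,\alpha')$. Then $E^r\Theta=I_W(\alpha)$ and $E'^{\,r}\Theta\geq I_W(\alpha')$. The Khovanskii--Teissier inequalities \cite[\S1.6]{La} pass to the limit and give
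\[E^{r-1}E'\,\Theta\geq\min(E^r\Theta,E'^{\,r}\Theta)\geq4^{-N}.\]
So $I_W(\alpha'')\geq\frac124^{-N}$ for some $\alpha''$ obtained from $\alpha$ by moving one unit from one coordinate to another. Hence $\alpha''$ is balanced too. This is impossible, since $\lambda$, $\beta_1^{-1}$ and $\beta_2^{-1}$ are pairwise distinct when $d\neq\delta$.

Thus $\alpha=\alpha'=(\alpha_0,k_1,k_2)$, and $\lambda^{\alpha_0}=\beta_1^{k_1}\beta_2^{k_2}=\lambda^{i_1+i_2}$. It follows that $e=e_1+e_2$, that is, $W=W_1\times W_2$.
\end{proof}

\subsection{Arbitrary fields of characteristic zero}\label{sec:special}

It remains to pass from number fields to general fields. We follow the specialization method of \cite{DF}.

\begin{proof}[Proof of the Main Theorem]
If (2) fails, then some component of $C$ is small, contrary to Theorem~\ref{tm:equal}. This proves (2), and hence (1) over $\bar\Q$.

In general, suppose that $C$ contains infinitely many periodic points. Spread out $f$, $f^{-1}$ and $C$ over a finitely generated integral $\bar\Q$-algebra $R$. We may assume that all fibers of $C$ have dimension at most $1$, and that the degrees $d$ and $\delta$ are preserved in all fibers. We may also assume that $R$ contains the coefficients of Nullstellensatz identities expressing that $F$ and $F^-$ have no common zero. Extend a homomorphism $R\to\bar\Q$ to a place of the algebraic closure of $\mathrm{Frac}(R)$ with values in $\bar\Q$. The specialized map $\bar f$ is regular, with degrees $d\neq\delta$.

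For this place, the Nullstellensatz identities show that $\|x\|>1$ implies $\max(\|f(x)\|,\|f^{-1}(x)\|)>\|x\|$. So all periodic points of $f$ are integral. Those on $C$ specialize to periodic points of $\bar f$ on a curve.

This specialization is finite-to-one. Indeed, let $y$ be a periodic point of $\bar f$ of period $n$. For every $r$, the fixed points of $\bar f^{\,nr}$ form an algebraic set which is bounded in $\C^N$ by \eqref{eq:max}, so they are isolated. The number of fixed points of $f^{nr}$ specializing to $y$ is at most the multiplicity of $y$ as a fixed point of $\bar f^{\,nr}$. By the theorem of Shub and Sullivan \cite{SS}, this multiplicity is bounded independently of $r$.

Hence $\bar f$ has infinitely many periodic points on a curve defined over $\bar\Q$, which contradicts the first paragraph.
\end{proof}

The Corollary follows, since $d^p=\delta^q$ with $p+q$ odd implies $d\neq\delta$.

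\end{document}
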